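\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{table}{section}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}\newcommand{\E}{\mathbf{E}}\newcommand{\Prob}{\mathbf{P}}
\newcommand{\A}{\mathrm{A}}\newcommand{\Sy}{\mathrm{S}}\newcommand{\M}{\mathrm{M}}
\newcommand{\Or}{\mathrm{O}}\newcommand{\GU}{\mathrm{GU}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\POm}{\mathrm{P\Omega}}
\newcommand{\GaU}{\mathrm{\Gamma U}}\newcommand{\GaO}{\mathrm{\Gamma O}}
\newcommand{\eps}{\varepsilon}\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Stability of factorizations]{Stability of factorizations of almost simple orthogonal groups of minus type}
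\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be almost simple with socle $\POm_{2m}^-(q)$, where $m\ge4$, and let $H$ and $K$ be core-free subgroups. We show that $|HK|>\frac{q^m}{q^m+1}|G|$ forces $G=HK$, apart from one explicit family with $q=2$. The bound is attained for all $m$ and $q$. If $H$ or $K$ is irreducible, then $|HK|>(1-q^{-C})|G|$ suffices, where $C$ is an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

Subgroups $H$ and $K$ of a finite group $G$ give a \emph{factorization} if $HK=G$. When $G$ is almost simple, the interest lies in \emph{core-free} subgroups, those not containing the socle. This paper asks whether the classification of factorizations survives when a small part of $G$ is allowed to lie outside $HK$.

\begin{problem}
For an almost simple group $G$, determine the core-free subgroups $H$ and $K$ such that $|HK|/|G|$ is close to $1$.
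\end{problem}

Liebeck, Praeger and Saxl~\cite{LPS} found the maximal factorizations of almost simple groups. For socle $\POm_{2m}^-(q)$ with $m\ge4$, no factor is solvable~\cite{LX}, and Li, Wang and Xia~\cite{LWX} determined all the factorizations. Up to interchanging $H$ and $K$, the solvable residuals of the factors are as in Table~\ref{Tab}. Guralnick, Li, Wang and Xia~\cite{GLWX} have since completed the classification for all almost simple groups.

Subgroups of classical groups that are transitive on subspaces are listed in~\cite{GGP}, and those with two orbits on singular points in~\cite{FX}. For algebraic groups the analogous problem is that of dense double cosets; see Luna~\cite{Luna}, Brundan~\cite{Bru} and Rizzoli~\cite{Riz}. The finite classifications depend on divisibility of group orders, and a lower bound on $|HK|$ supplies no such information.

Our first result holds for all $m\ge4$ and all $q$. Subspaces and irreducibility refer to the natural module.

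\begin{theorem}\label{ThmA}
Let $G$ be an almost simple group with socle $\POm_{2m}^-(q)$, where $m\ge4$, and let $H$ and $K$ be core-free subgroups of $G$. Then
\[
|HK|\ge\frac{q^m}{q^m+1}\,|G|
\]
if and only if, with $H$ and $K$ possibly interchanged, one of the following holds.
\begin{enumerate}[{\rm(a)}]
\item $G=HK$, so that $(G,H,K)$ is given by~\cite[Theorem~1.2]{LWX}.
\item $q=2$, $m$ is odd, $H^{(\infty)}=\SU_m(2)$, $K^{(\infty)}=\Omega_{2m-2}^+(2)$, and $HK$ is the larger of the two double cosets of the normalizers of these groups. Here
\[
\frac{|HK|}{|G|}=1-\frac1{2^{m-2}(2^{m-1}+1)}.
\]
\item $H\le G_x$, $K\le G_U$ and $HK=G_xG_U$, where $U$ is a maximal totally singular subspace and $x$ is a singular $1$-space outside $U$. Here $|HK|/|G|=q^m/(q^m+1)$.
\end{enumerate}
\end{theorem}

The second result shows that the threshold depends on $m$ only because of parabolic subgroups.

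\begin{theorem}\label{ThmB}
There is an absolute constant $C$ with the following property. Let $G$, $H$ and $K$ be as in the first sentence of Theorem~$\ref{ThmA}$. Put $j=0$ if $H$ or $K$ is irreducible. Otherwise let $j\ge0$ be the largest dimension of a totally singular subspace stabilized by $H$ or by $K$. If
\[
|HK|>(1-q^{-j-C})\,|G|,
\]
then {\rm(a)} or {\rm(b)} of Theorem~$\ref{ThmA}$ holds.
\end{theorem}

\begin{remark}
\begin{enumerate}[{\rm(I)}]
\item Case (b) occurs for every odd $m$, and case (c) for every $m$ and $q$ (Section~\ref{SecFam}). So the bound in Theorem~\ref{ThmA} is optimal. We do not list the subgroups of $G_x$ and $G_U$ that attain it.
\item For each $j$, the exponent in Theorem~\ref{ThmB} is optimal up to the value of $C$ (Lemma~\ref{LemPar}). We have not computed $C$.
\item Luna showed that in characteristic zero a dense double coset of reductive subgroups is the whole group. The case $j=0$ is a finite counterpart, uniform in $m$ and $q$.
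\end{enumerate}
\end{remark}

\begin{table}[htbp]
\caption{Residuals of the factors when $G=HK$}\label{Tab}
\begin{tabular}{|l|l|l|l|}
\hline
Row & $H^{(\infty)}$ & $K^{(\infty)}$ & Conditions\\
\hline
1 & $\SU_m(q)$ & $\Omega_{2m-1}(q)$, $q^{2m-2}{:}\Omega_{2m-2}^-(q)$, & $m$ odd\\
 & & $\Omega_{2m-2}^-(q)$ with $q\in\{2,4\}$ & \\
2 & $\Omega_m^-(q^2)$, $\SU_{m/2}(q^2)$ & $\Omega_{2m-1}(q)$ & $m$ even, $q\in\{2,4\}$\\
3 & $\A_{12}$, $\M_{12}$ & $2^8{:}\Omega_8^-(2)$ & $(m,q)=(5,2)$\\
4 & $3.\mathrm{J}_3$ & $2^{16}{:}\Omega_{16}^-(2)$ & $(m,q)=(9,2)$\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}

The \emph{density} of a subset $S$ of a finite set $\Delta$ is $|S|/|\Delta|$. If $H$ acts on $\Delta$, let $\delta(H,\Delta)$ be the density of the complement of a largest orbit. When $\delta(H,\Delta)<1/2$, the members of that orbit are called \emph{generic}. Random choices are uniform.

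\begin{lemma}\label{LemBasic}
Let $H,K\le G$ and $\delta=1-|HK|/|G|$.
\begin{enumerate}[{\rm(a)}]
\item If $G$ is transitive on $\Delta$ and $K$ fixes a member of $\Delta$, then $\delta(H,\Delta)\le\delta$. The same holds with $H$ and $K$ interchanged.
\item If $\Delta$ has an $H$-invariant subset of density $\alpha$, then $\delta(H,\Delta)\ge\min(\alpha,1-\alpha)$. If $\Delta\to\Delta'$ is equivariant with fibres of equal size, then $\delta(H,\Delta')\le\delta(H,\Delta)$.
\item If $K\le B\le G$ and $G=HB$, then $|HK|/|G|=|(H\cap B)K|/|B|$.
\item If $\delta<1/2$ and $HK$ contains a normal subgroup $N$ with $G/N$ nilpotent, then $G=HK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) is clear, and gives (a) because $H$ has an orbit of density $1-\delta$ on the cosets of $K$. Part (c) follows from $|HK|=|H||K|/|H\cap K|$. For (d), note that $HK=HNK$, and that the size of a product of two subgroups of a nilpotent group divides the group order.
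\end{proof}

Parts (a) and (b) will be used without mention. The next lemma is immediate from the Cauchy--Schwarz and Markov inequalities.

\begin{lemma}\label{LemMom}
Let $I$ be a random nonnegative integer with mean $\mu>0$ and variance $v$. Then $\mu^2/\E I^2\le\Prob(I>0)\le\mu$. If $\mu$ has distance $\eta>0$ from $\mathbb Z$, then $\Prob(I\ne c)\ge\eta^2/(\eta^2+v)$ for every integer $c$.
\end{lemma}

\section{Notation and known results}

Let $q=p^f$ with $p$ prime, and let $n=2m\ge8$. Let $V=\F_q^n$ carry a quadratic form $Q$ of minus type with polar form $\beta$. Put $L=\POm(V)$ and $\Gamma=\mathrm{P\Gamma O}(V)=\mathrm{Aut}(L)$, and let $L\le G\le\Gamma$. The group $\Gamma/L$ is nilpotent~\cite[\S2.8]{KL}. Write
\[
\eps=\frac1{q^m+1},\qquad[k]=\frac{q^k-1}{q-1},\qquad s_k=(q^k+1)[k-1].
\]
\emph{Points} and \emph{lines} are subspaces of dimension $1$ and $2$, and \emph{generators} are totally singular subspaces of dimension $m-1$. There are $s_m$ singular points.

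A subspace $U$ is \emph{nonsingular} if $U\cap U^\perp$ has no nonzero singular vector. It is \emph{standard} if it is nonzero and either totally singular or nonsingular. The group $L$ is transitive on each isometry class of standard subspaces. A minimal invariant subspace of a subgroup of $\Gamma$ is totally singular, nondegenerate, or a nonsingular point.

For a nonsingular point $x$, let $W_x=x^\perp/(x\cap x^\perp)$. For even $q$ this is a symplectic space. Its totally isotropic subspaces lift uniquely to totally singular subspaces of $x^\perp$, and its quadratic forms correspond to the nondegenerate lines on $x$.

Fix a nontrivial additive character $\psi$ of $\F_q$. For a set $S$ of points, let $\wt S$ be the set of vectors spanning them, and put
\[
\wh S(v)=\sum_{y\in\wt S}\psi(\beta(v,y))=q|S\cap v^\perp|-|S|.
\]
A $G$-orbit $X$ of points consists of all singular points, all nonsingular points, or (for odd $q$) half of the latter. Let $\theta$ be $q^{m-1}-1$, $(q-1)q^{m-1}$ or $(q-1)q^{m-1}/2$ accordingly. Counting points in hyperplanes gives
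\begin{equation}\label{EqTwo}
|\wt X|=\theta(q^m+1),\qquad\wh X(v)\in\{\theta,\theta-q^m\}\quad\text{for }v\ne0.
\end{equation}
Given $H\le G$ and a standard subspace $U$, let $X(U)$ be the set of all singular points if $U$ contains one. Otherwise $U$ is a nonsingular point or an elliptic line, and $X(U)$ denotes the $HL$-orbit of a point of $U$.

For odd $m$, a \emph{unitary structure} makes $V$ an $\F_{q^2}$-space with a hermitian form $h$ such that $h(v,v)=Q(v)$. An \emph{orthogonal structure over $\F_{q^b}$} makes $V$ an $\F_{q^b}$-space with a quadratic form $Q_\sharp$ whose trace is $Q$. Galois conjugate structures are identified. The unitary structures ($m$ odd) and the orthogonal structures over $\F_{q^2}$ ($m$ and $q$ even) form single $L$-orbits, of respective lengths
\[
\iota=q^{m(m-1)/2}\prod_{i=1}^{m-1}(q^i+(-1)^i),\qquad
\iota'=\tfrac12q^{m^2/2}\prod_{i<m,\ i\text{ odd}}(q^{2i}-1).
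\]

The classification of factorizations has the following consequence.

\begin{lemma}[\cite{LWX,LX}; see also~\cite{GGP}]\label{LemTrans}
A core-free subgroup $H$ of $\Gamma$ is intransitive on generators. If it is transitive on singular points, then $H^{(\infty)}$ is as in Row~$1$, $3$ or~$4$ of Table~$\ref{Tab}$ and is transitive on nonzero singular vectors. If it is transitive on an $HL$-orbit of nonsingular points, then $H^{(\infty)}$ is as in Row~$1$ or~$2$.
\end{lemma}

All these groups $H$ are irreducible. They stabilize a unitary structure in Rows~1 and~4, and an orthogonal structure over $\F_{q^2}$ in Row~2.

\begin{lemma}\label{LemLarge}
Let $M$ be a core-free subgroup of $G$.
\begin{enumerate}[{\rm(a)}]
\item If $|M|^2\ge\frac{16}{17}|G|$, then $M$ stabilizes a generator, a standard subspace of dimension at most $m-2$, or a unitary structure, or else $(m,q)=(5,2)$ and $M\le\Sy_{12}$.
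\item Let $m$ be odd and $|M|\ge\frac{16}{17}\iota$.
\begin{enumerate}[{\rm(i)}]
\item If $M$ is irreducible, then it lies in a subgroup of type $\GU_m(q)$, $\Or_m(q)^2.2$ or $\Or_m(q^2)$, or $(m,q)=(5,2)$ and it lies in $\Sy_{12}$ or $\Or_2^-(2)\wr\Sy_5$.
\item Suppose that $M$ fixes a nonsingular point $x$, is irreducible on $W_x$, and does not contain $\Omega_{2m-1}(q)$. Then $q$ is even. On $W_x$, the group $M$ lies in a subgroup of type $\Or^\pm_{2m-2}(q)$, $\Sp_{m-1}(q)\wr\Sy_2$ or $\Sp_{m-1}(q^2)$, or else $(m,q)=(5,2)$ and $M\le\Sy_2\times\Sy_{10}<\Sy_{12}$.
\item If $q=2$, $m\ge7$, and $M$ stabilizes an elliptic line $U$ and is irreducible on $U^\perp$, then $M\ge\Omega(U^\perp)$.
\end{enumerate}
\item Let $m$ be even, $q\in\{2,4\}$ and $|M|\ge\frac{16}{17}\iota'$. Under the supposition in {\rm(b)(ii)}, either $M$ lies in a subgroup of type $\Or^\pm_{2m-2}(q)$ on $W_x$, or $(m,q)=(4,2)$ and $M=\mathrm G_2(2)\times2$ has order $\iota'$.
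\end{enumerate}
\end{lemma}

\begin{proof}
Apply Aschbacher's theorem~\cite{Asch} on $V$, $W_x$ or $U^\perp$, of dimension $d$ say, and compare orders. The geometric subgroups are given in~\cite[Chapter~4]{KL}, and the others for $d\le12$ in~\cite[Chapter~8]{BHR}. For $d>12$, a nongeometric subgroup has socle $\A_{d+1}$ or $\A_{d+2}$, or has order less than $q^{2d+4}$, or has $d\ge16$ and order less than $q^{3d}$~\cite[Theorems~4.1 and~4.2]{Lie}. We have $\frac{16}{17}\iota>q^{m(m-1)}/2$ and $\frac{16}{17}\iota'>q^{m^2}/3$. The close comparisons are as follows.

In (a), an overgroup $B$ of $M$ must satisfy $|B|\ge\frac{16}{17}|L:L\cap B|$. This fails for the stabilizers of nondegenerate subspaces of dimension $m-1$ or $m$, including $\Or_4^-(2)\times\Or_6^+(2)$ and $\Or_3(3)\times\Or_5(3)$. It also fails for $\Sy_{13}<\Or_{12}^-(2)$, and for $\GaO_4^-(4)$, which has order $16320$ and index $24192$.

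In (b), $\iota=609280$ for $(m,q)=(5,2)$. For $(5,3)$ we have $\iota>2.5\cdot10^9$, while $\Or_1(3)\wr\Sy_{10}$ has projective order below $1.9\cdot10^9$. For $(7,2)$ we have $\iota>2.5\cdot10^{12}$, while $\Sy_{14}\times2$ and $\Sy_3\times\GaU_6(2)$ have order below $10^{12}$, and $\A_{15}$ and $\A_{16}$ preserve a form of plus type.

In (c), $\iota'=24192$ for $(4,2)$. For $(4,4)$ we have $\iota'>2\cdot10^9$ and $|\mathrm G_2(4).4|<1.1\cdot10^9$.
\end{proof}

\section{The two families in Theorem~\ref{ThmA}}\label{SecFam}

We begin with the parabolic pairs, which include those in case (c).

\begin{lemma}\label{LemPar}
Let $U$ be totally singular of dimension $i\ge1$. In each $G$-orbit of points, those in $U^\perp$ have density between $q^{-i-2}$ and $\frac32q^{-i}$. If $x$ is a singular point outside $U^\perp$, then $|G_xG_U|/|G|>1-q^{-i}$, and this ratio is $1-\eps$ when $i=m-1$.
\end{lemma}

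\begin{proof}
The density is $(q^{m-i}+1)/(q^m+1)$ for nonsingular points. For singular points it is $([i]+q^is_{m-i})/s_m$, which is less than $q^{-i}$ and equals $\eps$ for $i=m-1$. By Witt's theorem $L_U$ is transitive on the singular points outside $U^\perp$, since $U+x$ is perpendicular to a nondegenerate line.
\end{proof}

The next lemma constructs the pairs in case (b).

\begin{lemma}\label{LemExc}
Let $q=2$, let $m$ be odd, and let $J$ be a unitary structure. Then $\SU_m(2)$ and $G_J$ have the same two orbits on elliptic lines. The smaller consists of $\F_4$-points and has density $1/(2^{m-2}(2^{m-1}+1))$. If $U$ is in the larger orbit, then the radical of $\F_4U$ is a totally singular line in $U^\perp$, and $G_JG_U$ is a union of at most four $(\SU_m(2),\Omega(U^\perp))$-double cosets of equal size.
\end{lemma}

\begin{proof}
A basis $u,v$ of an elliptic line has $h(u,u)=h(v,v)=1$ and $h(u,v)\in\F_4\setminus\F_2$. Its Gram matrix therefore has rank $1$. The $\F_4$-independent pairs of this kind form two $\SU_m(2)$-orbits, which are interchanged by swapping $u$ and $v$. This gives the larger orbit, and $2|G:L|$ double cosets. There are $2^{2m-2}(2^m+1)(2^{m-1}+1)/6$ elliptic lines, of which $2^{m-1}(2^m+1)/3$ are $\F_4$-points.
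\end{proof}

\section{Large orbits on subspaces}

In this section $H$ is any subgroup of $G$, and no classification is used. The first lemma is an uncertainty principle in the spirit of~\cite{DS}, based on the two-weight property~\eqref{EqTwo} (compare~\cite{CK}).

\begin{lemma}\label{LemPoint}
Let $X$ be a $G$-orbit of points with $0<\delta(H,X)\le\eps$. Then $X$ consists of singular points, and the nongeneric points are those of a generator. In particular $\delta(H,X)=\eps$.
\end{lemma}

\begin{proof}
Let $O$ be the largest orbit, $S=X\setminus O$ and $\sigma=|\wt S|$. Then $0<\sigma\le\theta$ and $|\wt O|\ge q^m\theta$. The function $\wh S$ has values in $[-|S|,\sigma]$ and takes a constant integer value $c$ on $\wt O$. Summing it over $\wt X$ gives
\[
c|\wt O|=\sum_{y\in\wt S}\wh X(y)-\sum_{v\in\wt S}\wh S(v).
\]
Hence by~\eqref{EqTwo},
\begin{equation}\label{EqC}
-q^m\theta\le\sigma(\theta-q^m)-\sigma^2\le c|\wt O|\le\sigma\theta+\frac{\sigma^2}{q-1}\le q^m\theta.
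\end{equation}

Suppose that $c=0$. Then
\[
\sigma^3\ge\sum_{v\in\wt X}\wh S(v)^2=\sum_{y,y'\in\wt S}\wh X(y-y')\ge\sigma\theta(q^m+1)-\sigma(\sigma-1)(q^m-\theta).
\]
This is impossible, since $\sigma^2+(\sigma-1)(q^m-\theta)\le\theta(q^m+1)-q^m$.

Thus $c=\pm1$, and equality holds throughout one half of~\eqref{EqC}. So $\sigma=\theta$ and $|S|=\theta/(q-1)$. As $c\equiv-|S|\pmod q$, this is an integer prime to $q$, and $X$ consists of singular points. The last inequality in~\eqref{EqC} is then strict, so $c=-1$ and $\wh S=\sigma$ on $\wt S$. Hence the $[m-1]$ points of $S$ are pairwise perpendicular, and they form a generator.
\end{proof}

Let $U$ be standard, let $z\in U^\perp\setminus U$ be singular, and let $\varphi\in U^*$. Then
\[
U_\varphi=\{u+\varphi(u)z:u\in U\}
\]
is isometric to $U$. These families let us pass from subspaces to points.

\begin{lemma}\label{LemSub}
Let $U$ be standard of dimension $k$, where $2\le k\le m-2$, and suppose that $\delta=\delta(H,U^G)\le1/(q^{k+2}+1)$. Then $H$ is transitive on $X(U)$, or $\delta(H,X(U))<\delta$.
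\end{lemma}

\begin{proof}
Since $\delta<1/2$, we may assume $G=HL$. Let $X=X(U)$, and let $\nu\le[k]$ be the number of points of $X$ in $U$. Choose $U$ at random in its $G$-orbit. Then choose independently a singular vector $z\in U^\perp\setminus U$ and a vector $x\in U\cap\wt X$. Given that $U$ is generic, all the $U_\varphi$ are generic with probability at least
\[
1-(q^k-1)\delta/(1-\delta)\ge1-(q^k-1)/q^{k+2}.
\]

Let $O$ be an $H$-orbit on $X$ that meets the generic subspaces. If all the $U_\varphi$ are generic, then $|U_\varphi\cap\wt O|$ is independent of $\varphi$. For $a\ne0$, its Fourier coefficient at the character $\varphi\mapsto\psi(a\varphi(x))$ is a nonzero multiple of $\sum_t1_{\wt O}(x+tz)\psi(-at)$. So $1_{\wt O}(x+tz)$ is independent of $t\in\F_q$. Moreover, $\Prob(x\in\wt O,\ U\text{ generic})\ge(1-\delta)/\nu$, whence $\Prob(U\text{ generic}\mid x\in\wt O)\ge1/(1+\nu q^{-k-2})$. Therefore
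\[
\pi:=\Prob(x+z\in\wt O\mid x\in\wt O)\ge\frac{q^{k+2}-q^k+1}{q^{k+2}+\nu}>\frac35,
\]
and $\pi\ge13/19$ if $(m,q)=(4,2)$.

Suppose that $|O|\le|X|/2$. Condition on $Q(x)$, and let $\Sigma$ be the set of nonzero vectors with this value. By Witt's theorem, given $x$, the vector $z$ is uniform among the $D$ singular vectors of $x^\perp\setminus\langle x\rangle$. Here $(|\Sigma|,D)$ is
\[
(q^{2m-1}+q^{m-1},\,q^{2m-2}-1)\quad\text{or}\quad((q-1)s_m,\,q(q-1)s_{m-1}).
\]
The Fourier transform of the set $\{Q=0\}$ is at most $q^{2m-1}$ at $0$, and at most $q^{m-1}$ elsewhere by~\eqref{EqTwo}. So for $T=\wt O\cap\Sigma$, at most $|T|^2/q+q^{m-1}|T|$ pairs in $T^2$ have singular difference. Removing the diagonal, we see that $\pi$ is at most
\[
\big(|\Sigma|/(2q)+q^{m-1}-1\big)/D.
\]
This is at most $3/5$ when $q^{m-2}\ge8$. For $(m,q)=(4,2)$ it is $41/63$ or $49/72$, both less than $13/19$. This is a contradiction.

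Thus $|O|>|X|/2$, and $O$ is the only orbit meeting the generic subspaces. Suppose that $O\ne X$. Since $L$ is primitive on each of its orbits of points, and an elliptic line meets every orbit of nonsingular points, some member of $U^G$ meets both $O$ and $X\setminus O$. Hence $\Prob(x\notin\wt O)<\delta$.
\end{proof}

For generators we use an eigenvalue argument familiar from the theory of perfect codes.

\begin{lemma}\label{LemGen}
If $U$ is a generator and $0<\delta(H,U^G)\le\eps$, then $H$ fixes a singular point.
\end{lemma}

\begin{proof}
Put $d=m-1$, and join two generators if they meet in a hyperplane. This graph is connected of valency $q^2[d]<2q^m$, with eigenvalues $q^2[d-i]-[i]$ for $0\le i\le d$. A vertex at distance $i$ from $Y$ has $[i]$ neighbours at distance $i-1$ from $Y$; see~\cite[\S9.4]{BCN}.

Let $O$ be the largest orbit and $S$ its complement. All vertices of $O$ have the same number $c\ge1$ of neighbours in $S$. As $|O|\ge q^m|S|$, counting edges gives $c=1$. So any vertex with two neighbours in $S$ lies in $S$.

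Fix $Y\in S$. Call a hyperplane of $Y$ \emph{full} if all generators on it lie in $S$. On any other hyperplane of $Y$, the only generator in $S$ is $Y$. If two full hyperplanes meet in $T$, the generators on $T$ form a generalized quadrangle. Those not adjacent to $Y$ have two neighbours in $S$, and then so do the others. Hence the full hyperplanes are exactly those containing some subspace $T_0$, of dimension $t$ say. By induction on the distance from $Y$, all generators on $T_0$ lie in $S$. In particular $t\ge1$, and $Y$ has a neighbour in $O$.

Since $c=1$, it follows that $S$ is a single orbit. The partition $\{O,S\}$ is therefore equitable, and yields the eigenvalue $q^2[d-t]-1$. Comparing with $q^2[d-i]-[i]$ modulo $q^2$ gives $i=1$, and then $t=1$. The generators on the point $T_0$ have density $\eps$, so they form $S$, and $H$ fixes $T_0$.
\end{proof}

\section{Field extension subgroups}

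In the first two lemmas $m$ is odd, $\mathcal J$ is the set of unitary structures, and $A$ is the stabilizer in $\Gamma$ of one of them, with form $h$. Fix $\vartheta\in\F_{q^2}^*$ with $\vartheta^q=-\vartheta$.

\begin{lemma}\label{LemU1}
Let $U$ be standard of dimension $k$, where $2\le k\le m-1$, and let $\delta=\delta(A,U^\Gamma)$.
\begin{enumerate}[{\rm(a)}]
\item If $U$ is totally singular, then $\delta\ge1/(q^4+1)$.
\item If $U$ is nonsingular and $k\ge3$, then $\delta\ge q^{-k-1}$.
\item If $U$ is a nondegenerate line, then $\delta\ge q^{-2}$, unless $U$ is hyperbolic with $q\in\{2,4\}$ or elliptic with $q=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rank of the Gram matrix of $h$ on an $\F_q$-basis of $U$ is $A$-invariant.

(a) Here $\vartheta^{-1}h$ is an alternating $\F_q$-form on $U$. Let $\pi$ be the proportion of subspaces on which it has rank $2r$, where $r=\lfloor k/2\rfloor$. Their bases are $\F_{q^2}$-independent, because an $\F_{q^2}$-point inside $U$ lies in the radical. There are $q^{k(k-1)/2}\prod_t(1-q^{-i_t})$ possible Gram matrices, where $i_1>\dots>i_r$ are the $r$ largest odd numbers not exceeding $k$. Each belongs to $|\GU_m(q)|/|\GU_{m-2r}(q)|$ tuples, times $(q-1)s_{m-2r}$ if $k$ is odd. Dividing by the total number $\prod_{i=0}^{k-1}q^i(q-1)s_{m-i}$ of bases gives
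\[
\pi=\prod_{t=1}^r\frac{1-q^{-i_t}}{(1+q^{-j_t})(1-q^{1-j_t})},\qquad j_t=m+1-2t>i_t.
\]
The $t$th factor lies between $1-q^{-i_t}$ and $1/(1+q^{-i_t-1})$, and $i_r\le3$. So $2/5<\pi\le q^4/(q^4+1)$.

(b) Choose $U$ at random in its isometry class, and a random nonzero singular $z\in U^\perp$. Write $h(z,u)=\vartheta\ell(u)$ with $\ell\in U^*$. Say that $(U,z)$ is \emph{good} if $U_0=\ker\ell$ is a nonsingular hyperplane of $U$.

We claim that this has probability at least $1/4$. The space $U$ embeds in $V'=z^\perp/\langle z\rangle$, and $U_0=U\cap w^\perp$ for the singular point $w=\F_{q^2}z/\langle z\rangle$. By symmetry we may fix $U$ and let $w$ be a random singular point of $V'$. If $U$ has a radical point $x$, then the pair is good when $w\not\perp x$. This has probability $1-(q^{m-2}+1)/(q^{m-1}+1)>1/4$. If $U$ is nondegenerate, then the pair is good when $w$ has nonsingular projection to $U$. At least $q^k(1-q^{-1})(1-q^{-2})$ vectors of $U$ are nonsingular, and each is the projection of at least $q^{2m-3-k}(1-q^{-2})$ singular vectors. As $V'$ has fewer than $q^{2m-3}$ singular vectors, the probability is at least $9/32$.

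Let $(U,z)$ be good. Extend a basis of $U_0$ by a vector $u_0$ with $\ell(u_0)=1$. The Gram matrix of $h$ on the corresponding basis of $U_\varphi$ is
\[
\begin{pmatrix}N&y\\ \overline y^{\mathsf T}&Q(u_0)\end{pmatrix},
\]
where $N$ is fixed and $y$ runs uniformly over a coset of $\vartheta\F_q^{k-1}$. We show that its rank is not constant.

Suppose that $N$ is invertible. Then $Q(u_0)-\overline y^{\mathsf T}N^{-1}y$ is a quadratic polynomial on $\F_q^{k-1}$. Its polar form has the rank of $N^{-1}+N^{-\mathsf T}=N^{-1}(N+N^{\mathsf T})N^{-\mathsf T}$, which is the rank of $\beta$ on $U_0$ and so is at least $2$. The polynomial therefore takes every value in $\F_q$.

Suppose that $N$ is singular. Its kernel contains no nonzero vector over $\F_q$, since $U_0$ is nonsingular. By trace duality, the column space of $N$ and $\vartheta\F_q^{k-1}$ have sum $\F_{q^2}^{k-1}$. So $y$ lies in the column space for some but not all $\varphi$. The rank is at most $\operatorname{rank}N+1$ when it does, and is $\operatorname{rank}N+2$ otherwise.

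For random $\varphi$ the subspace $U_\varphi$ is uniform in its class. Hence its rank differs from any given value with probability at least $q^{1-k}/4\ge q^{-k-1}$.

(c) For a hyperbolic pair $e,e'$, the $q$ values of $h(e,e')$ of trace $1$ are equally frequent. The orbit of this value under $\mathrm{Aut}(\F_{q^2})$ is an $A$-invariant of the line. So $\delta\ge1-2f/q\ge1/4$ unless $q\in\{2,4\}$. For a basis of an elliptic line, $q-2$ of the $q$ possible Gram matrices are invertible. By Witt's theorem these account for the proportion $(1-2/q)(q^{m-1}-1)/(q^{m-1}+1)$ of elliptic lines, which lies in $[1/4,1-2/q]$ for $q\ge3$.
\end{proof}

\begin{lemma}\label{LemU2}
Suppose that $K\le\Gamma$ stabilizes one of the following:
\begin{enumerate}[{\rm(a)}]
\item a pair $\{U,U^\perp\}$ of nonsingular $m$-spaces;
\item an orthogonal structure over $\F_{q^2}$, or, for even $q$, a nonsingular point $x$ together with a symplectic structure over $\F_{q^2}$ on $W_x$;
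\item a unitary structure.
\end{enumerate}
Then $\delta(K,\mathcal J)>\max(\eps,q^{-6})$.
\end{lemma}

\begin{proof}
The isotropic $\F_{q^2}$-points of $J\in\mathcal J$ form a set $S_J$ of totally singular lines, which partitions the singular points. For random $J$, a given totally singular line $\ell$ lies in $S_J$ with probability $1/s_{m-1}$. If it does, then $S_J$ contains $q^{2m-3}$ of the $q^{4m-7}$ such lines that meet $\ell^\perp$ trivially. Its other members, besides $\ell$, are $q^2s_{m-2}/(q+1)$ of the $q^4s_{m-2}s_{m-3}/(q+1)$ such lines in $\ell^\perp$ that meet $\ell$ trivially. By Witt's theorem, for $\ell'\ne\ell$,
\begin{equation}\label{EqCond}
\Prob(\ell'\in S_J\mid\ell\in S_J)\in\{0,\ q^{4-2m},\ 1/(q^2s_{m-3})\}.
\end{equation}
These numbers are at most $q^{6-2m}\le2q^2/s_{m-1}$.

For a $K$-invariant set $Y$ of totally singular lines, let $I=|Y\cap S_J|$. Its mean is $\mu=|Y|/s_{m-1}$, and $\E I^2\le\mu(1+2q^2\mu)$.

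In (a) take the $2[m-1][m-3]/(q+1)$ totally singular lines in $U$ or $U^\perp$. In (b) take the $(q^{2m-2}-1)/(q^2-1)$ lines given by the singular $\F_{q^2}$-points, or by all $\F_{q^2}$-points of $W_x$. In both cases $q^{-4}\le\mu\le1-q^{-4}$. Lemma~\ref{LemMom} gives $1/(q^4+2q^2)\le\Prob(I>0)\le1-q^{-4}$, so $\delta(K,\mathcal J)>q^{-5}$.

In (c) take $Y=S_{J'}$, where $J'$ is the structure fixed by $K$. Put $\mu_i=s_i/((q+1)s_{i-1})$. Then $\mu=\mu_m$, and~\eqref{EqCond} gives $\E I(I-1)=\mu(q+\mu_{m-2})$. From $s_i-q^2s_{i-1}=q^i-q^{i-1}+q+1$ we obtain $\mu_{m-2}<q$ and
\[
1/(q+1)<\eta:=\mu-(q-1)\le1/q.
\]
So the variance $v=\mu(1+q+\mu_{m-2}-\mu)$ is at most $q(q+1)$. Thus $v/\eta^2\le q(q+1)^3$, which is less than $\min(q^m,q^6-1)$ unless $(m,q)=(5,2)$. In that case $\mu=165/119$, $\mu_3=9/5$ and $v/\eta^2=67023/2116<32$. Now apply Lemma~\ref{LemMom}.
\end{proof}

\begin{lemma}\label{LemO}
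Let $m$ and $q$ be even, let $H\le G$ stabilize an orthogonal structure over $\F_{q^2}$, and let $U$ be an elliptic line. Then $\delta(H,U^G)>q^{-3}$.
\end{lemma}

\begin{proof}
Consider the elliptic lines on which $Q_\sharp=\lambda Q$ for one of the $q$ elements $\lambda$ of trace $1$. Counting bases by Witt's theorem, this invariant set has density
\[
q\,\frac{|\Or_m^-(q^2):\Or_{m-2}^-(q^2)|}{|\Or_{2m}^-(q):\Or_{2m-2}^+(q)|}=\frac{q^{m-2}-1}{q(q^{m-1}+1)},
\]
which lies strictly between $q^{-3}$ and $1/2$.
\end{proof}

\section{The sporadic case}

\begin{lemma}\label{LemSpor}
Let $(m,q)=(5,2)$, and let $K$ be a core-free subgroup of $\Gamma$ with an orbit of density at least $32/33$ on the $104448$ cosets of $A=\Sy_{12}$. Then $K$ stabilizes a singular point or a generator.
\end{lemma}

\begin{proof}
Identify $V$ with the even subsets of a $12$-set modulo complementation. The $2$-subsets give $66$ of the $528$ nonsingular points. If $U$ has between $1$ and $6$ nonsingular points, then a random image of $U$ contains one of these $66$ with probability in $[1/8,3/4]$. So $K$ stabilizes no nonsingular point, no nondegenerate line and no $4$-space of plus type.

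Partitions into three $4$-sets give $5775$ of the $19635$ totally singular lines. Complements of lines in Fano planes on $7$-subsets give $23760$ of the $75735$ totally singular $3$-spaces. So $K$ stabilizes no subspace of these two types.

If the lemma fails, then by~\cite[Chapter~8]{BHR} the group $K$ lies in a subgroup $B$ that is $\Sy_{12}$ or is listed below. For $g$ in the large double coset, the order of $A\cap B^g$ divides $|A|$ and $|B|$, and lies between $|B|/104448$ and $33/32$ times this number. This leaves the following possibilities.
\[
\begin{array}{c|cccc}
B&\Or_4^-(2)\times\Or_6^+(2)&\M_{12}.2&\GaU_5(2)&\Or_2^-(2)\wr\Sy_5\\ \hline
|B|&4838400&190080&82114560&933120\\
|A\cap B^g|&\text{none}&\text{none}&792,\ 810&9
\end{array}
\]
A subgroup of $\Sy_{12}$ of order $792$ would have $36$ or $72$ Sylow $11$-subgroups, contrary to Sylow's theorem. One of order $810$ would contain a subgroup of order $405$. This must have an orbit of length $5$, so its Sylow $3$-subgroup embeds in $\Sy_7$, which is impossible. In the last column $B$ contains a reflection, so $|A\cap B^g|$ is even for at least $1/8$ of all $g$.

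Finally let $B=A$. Take a line $\langle u,v\rangle$ given by a partition into three $4$-sets. The isometry $g\colon y\mapsto y+\beta(y,u)v+\beta(y,v)u$ centralizes the maximal subgroup $\Sy_4\wr\Sy_3$ of $A$, and so lies outside $A$. Hence $AgA$ has density $5775/104448$, which is strictly between $1/33$ and $1/2$. This is again a contradiction.
\end{proof}

\section{Bounds independent of the dimension}

This section is needed only for Theorem~\ref{ThmB}. Here subgroups of $\Gamma$ are replaced by their preimages in $\GaO(V)$. Terms $O(1)$ may have either sign, and are bounded independently of $m$, $k$ and $q$.

We use Warning's second theorem~\cite{War}: if polynomial equations over $\F_p$ whose degrees sum to $D$ have a common solution, then their solutions have density at least $p^{-D}$. In particular, consider boundedly many polynomial functions of bounded degree over $\F_p$, with values in a field of order $q^{O(1)}$. Every nonempty common fibre of these has density at least $q^{-O(1)}$.

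\begin{lemma}\label{LemRel}
For each $c$ there are $k_0$ and $C_0$ with the following property. Let $U$ be standard of dimension $k$, where $k_0\le k\le m$. Let $R$ be an additive subgroup of $V\times V$ of order $q^n$ such that:
\begin{enumerate}[{\rm(i)}]
\item for some $\sigma\in\mathrm{Aut}(\F_q)$, it is closed under $(x,y)\mapsto(\lambda x,\lambda^\sigma y)$ for all $\lambda\in\F_q$;
\item at most $q^k$ members have $x=0$, and for each $\lambda$ at most $q^{n-k}$ have $y=\lambda x$.
\end{enumerate}
If a subgroup $H_0$ of index at most $q^c$ in $H$ preserves $R$, then $\delta(H,U^G)\ge q^{-C_0}$.
\end{lemma}

\begin{proof}
Let $U$ be random in its isometry class. For boundedly many independent vectors $x_1,\dots,x_d,y_1,\dots,y_e$ we have
\begin{equation}\label{EqWitt}
\Prob(\text{all }x_i\in U,\text{ all }y_i\in U^\perp)\le q^{-(n-k)d-ke+O(1)},
\end{equation}
with equality if they span a totally singular subspace and $k$ is large. To see this, fix $U$ and move the tuple instead. By the theorems of Witt and Warning, the tuple has $q^{n(d+e)-O(1)}$ images. In the totally singular case, these include a proportion $q^{-O(1)}$ of $U^d\times(U^\perp)^e$.

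Put $I=|R\cap(U\times U^\perp)|$ and fix an integer $r\ge0$. Call $\tau\in R^r$ \emph{good} if its $2r$ vectors are independent and span a totally singular subspace. Given a subspace $D$ of bounded dimension, condition (ii) shows that at most $q^{k+O(1)}$ members of $R$ have $x\in D$, and at most $q^{n-k+O(1)}$ have $y\in D+\langle x\rangle$. So dependent tuples have density at most $q^{O(1)-k}$. By Warning's theorem there are $q^{nr-O(1)}$ good tuples when $k$ is large.

For good $\tau$, the event $E_\tau$ that all its pairs lie in $U\times U^\perp$ has probability $q^{-nr+O(1)}$. Apply the two counts above with $D$ the span of $\tau$, and use~\eqref{EqWitt}. This gives $\E(I\mid E_\tau)\le q^{O(1)}$. In particular, the case $r=0$ gives $\E I\le q^a$ for an absolute constant $a$. Let $N\le I^r$ be the number of good $\tau$ for which $E_\tau$ holds. By Jensen's inequality,
\[
\Prob(N>0)=\sum_\tau\Prob(E_\tau)\,\E(N^{-1}\mid E_\tau)\ge\sum_\tau\Prob(E_\tau)\,\E(I\mid E_\tau)^{-r}\ge q^{-O(1)}.
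\]
By (i), $N>0$ implies $I\ge q^r$. So the $H_0$-invariant event $I\ge q^r$ has probability between $q^{-O(1)}$ and $q^{a-r}$, where $O(1)$ depends on $r$.

We may assume $\delta(H,U^G)<1/2$. Every $H_0$-orbit of generic subspaces then has density above $q^{-c}/2$. Taking $r\ge a+c+1$, the event contains no generic subspace.
\end{proof}

\begin{lemma}\label{LemBig}
There are absolute constants $k_0$ and $C_1$ with the following property. Let $U$ be standard of dimension $k$, where $k_0\le k\le m$. Suppose that $H$ is core-free and irreducible, or stabilizes a nondegenerate subspace of dimension between $k$ and $n-k$, or stabilizes a totally singular $k$-space. Then $\delta(H,U^G)\ge q^{-C_1}$.
\end{lemma}

\begin{proof}
For a nondegenerate invariant subspace, apply Lemma~\ref{LemRel} to the graph of the orthogonal projection onto it. For a totally singular one $T$, take $R=T^\perp\times T$.

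Let $H$ be irreducible. By~\cite{Asch} and~\cite[Table~3.5.F]{KL}, it is almost simple modulo scalars or preserves one of:
\begin{enumerate}[(1)]
\item a decomposition $V_1\perp\dots\perp V_t$ into summands of dimension $a$, which are isometric if $t>2$;
\item a unitary structure ($t=2$), or an orthogonal structure over $\F_{q^t}$;
\item a tensor product of orthogonal spaces of dimensions $t\le a$, with $q$ odd;
\item up to scalars, a structure over a subfield of index $t\ge3$.
\end{enumerate}

Suppose first that $t\le100$. We apply Lemma~\ref{LemRel}. In (2), let $R$ be the graph of multiplication by an element outside $\F_q$. In (4), let it be the graph of the Frobenius map. In (1) and (3), a subgroup of index $q^{O(1)}$ stabilizes each of $t$ perpendicular $a$-spaces. If the sum of some of them has dimension in $[k,n-k]$, use the projection onto that sum. Otherwise $t$ is odd and $a<k$. Then write $V=V'\perp V''\perp V_t$ with $V'$ and $V''$ sums of equally many summands, and take
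\[
R=\{(v'+v'',v'+v_t):v'\in V',\ v''\in V'',\ v_t\in V_t\}.
\]

In the remaining cases we show that all orbits have density below $1/2$. Note that $|U^G|\ge q^{nk-(3k^2+k)/2}$. By~\cite[Theorem~4.1]{Lie}, an almost simple $H$ has projective order below $q^{3n}$, which suffices, or has socle $\A_t$ acting on its deleted permutation module, with $t\in\{n+1,n+2\}$. In this last case, and in (1)--(4) with $t>100$, we have $|H|\le q^{n^2/100+O(n\log n)}$. This settles $k>n/10$, where $|U^G|\ge q^{n^2/50}$.

Let $k\le n/10$, and let $\rho$ be the largest density of an $H$-orbit on $V^k$. It suffices to prove $\rho<q^{-2k^2}/2$. Every orbit of $\Or_a(F)$ on $r$-tuples of vectors has density at most
\begin{equation}\label{EqOrb}
|F|^{-(r-1)\min(a,r)/2}.
\end{equation}
Indeed, the image of each vector is either determined by the earlier images, or has prescribed inner products with them.

Put $e=(k-1)\min(n,tk)/2$, with $t$ replaced by $t^2$ in (3). Then $e\ge5k(k-1)$. By~\eqref{EqOrb}, the groups $\Or_a(q)^t$, $\Or_{n/t}(q^t)$, $\Or_a(q)$ and $\Or_n(q^{1/t})$ have orbits of density at most $q^{-e}$ on $V^k$. Their indices in the stabilizers of (1)--(4) are at most $t!\,q^2$, $q^{t+2}$, $q^{t^2+2}$ and $q^2$. These are at most $q^{e/2}$, which suffices, except in (1) with $t>q^{k/5}$. Likewise $\rho\le|H|q^{-nk}$ settles $\A_t$ unless $t>q^{k/5}$.

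In case (1) with $t>q^{k/5}$, an orbit of $\Or_a(q)\wr\Sy_t$ determines the multiset of $\Or_a(q)$-orbits of the $t$ independent components. Each $\Or_a(q)$-orbit has probability at most $q^{-(k-1)/2}$. So these orbits can be grouped into $r=\lfloor q^{k/10}/2\rfloor$ classes, with probabilities $\pi_i\ge1/(2r)\ge t^{-1/2}$. The numbers of components in the classes are independent Poisson variables with means $t\pi_i$, conditioned on having sum $t$. Any given outcome therefore has probability at most
\[
3\sqrt t\prod_{i=1}^r(t\pi_i)^{-1/2}\le3t^{1/2-r/4}\le q^{-3k^2}
\]
for large $k$. Hence $\rho\le q^{2-3k^2}$. The same argument on the permutation module gives $\rho\le q^{2k+2-3k^2}$ for $\A_t$.
\end{proof}

\begin{lemma}\label{LemRobust}
There is an absolute constant $C_2$ with the following property. Let $m\ge C_2$, let $H$ stabilize no totally singular subspace of dimension at least $2$, and let $X$ be an $HL$-orbit of points. If $\delta(H,X)<q^{-C_2}$, then $H$ is transitive on $X$.
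\end{lemma}

\begin{proof}
The generic vectors of $\wt X$ form an $H$-orbit of density at least $1/(4q)$ in $V$.

Choose $b\ge1$ maximal such that $H$ preserves an orthogonal structure $Q_\sharp$ over $\F_{q^b}$. Each fibre of $Q_\sharp$ has density at most $2q^{-b}$, and $H$ permutes the fibres through $\F_q^*{:}\mathrm{Aut}(\F_{q^b})$. So $q^b\le8bfq^2$, and $b$ is bounded. All fibres then have density $q^{-O(1)}$, so those meeting $\wt X$ are permuted transitively. If $b>1$, this forces $X$ to consist of nonsingular points and $q^{b-1}\le bf$, whence $b=2$ and $q\in\{2,4\}$. In that case the generic nonsingular points of $Q_\sharp$ have density at least $1-\delta(H,X)$.

It suffices to prove that $H$ contains $\Omega(V,Q_\sharp)$, or the special unitary group of a unitary structure for $Q_\sharp$. Indeed, all orbits on $X$ then have density $q^{-O(1)}$, so there is only one. We may therefore replace $Q$ by $Q_\sharp$, adjoin scalars, and assume $b=1$. Let $(F,\kappa)=(\F_{q^2},h)$ if $H$ preserves a unitary structure, and $(\F_q,\beta)$ otherwise. Suppose that $H$ does not contain the quasisimple group of $\kappa$, and apply Aschbacher's theorem to $(V,\kappa)$.

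Field extensions are excluded by the choice of $b$. Extraspecial normalizers, and tensor-induced groups with three or more factors, have order $q^{o(n)}$ and are too small. For each other geometric class we find a polynomial $P$ of bounded degree whose zero set is $H$-invariant and contains some but not all of $\wt X$. Warning's theorem applied to $(Q,P)$ then gives $\delta(H,X)\ge q^{-O(1)}$, a contradiction.

\emph{Subspaces.} If $H$ fixes a point $\langle x\rangle$, take $P(v)=\beta(v,x)$. If it stabilizes a nondegenerate subspace of dimension at most $m$, let $P$ be $Q$ composed with the projection onto that subspace.

\emph{Decompositions.} Let $H$ permute transitively the summands of $V_1\perp\dots\perp V_t$. The number of nonsingular components $v_i$ of $v\in\wt X$ takes two distinct values $r<r'\le6$. For $t\ge6$, start with a vector supported on three summands, and add a suitable singular vector supported on three others. For $t<6$, each summand represents every value, and $t\ge3$ if $q=2$ because $V$ has minus type. Let $P$ be the elementary symmetric function of degree $r'$ in the $Q(v_i)$.

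\emph{Tensor products.} Let $V=W_1\otimes W_2$ with $2\le\dim W_1\le\dim W_2$, where $H$ may swap the factors. They are both unitary, or both orthogonal with $q$ odd. This includes the subgroups of type $\Or_m(q)$ in the unitary group, viewed as $\Or_2^-(q)\otimes\Or_m(q)$. Regard $v$ as a map $W_1\to W_2$ with adjoint $v^*$, and let $P(v)$ be the second coefficient of the characteristic polynomial of $v^*v$. It vanishes on pure tensors, some of which lie in $\wt X$. It is nonzero on $w_1\otimes u_1+w_2\otimes u_2$ when $w_1,w_2$ are nonsingular and perpendicular and $u_1,u_2$ have Gram matrix $\left(\begin{smallmatrix}\alpha&1\\1&0\end{smallmatrix}\right)$. For suitable $\alpha$ this vector lies in $\wt X$.

\emph{Subfields of odd prime index.} Let $\sigma$ be the Frobenius map and $P(v)=\kappa(v,v^\sigma)$. Take perpendicular $\sigma$-fixed hyperbolic pairs $e_i,f_i$ for $0\le i\le2$, and $\zeta\in F$ with $\zeta^\sigma\ne\zeta$. For $v=\sum_i(\zeta^ie_i+\mu_if_i)$, the map $(\mu_i)\mapsto(Q(v),P(v))\in\F_q\times F$ is additive. It is onto, since a nonzero functional killing its image would give a linear relation between the rows of the Vandermonde matrix of $\zeta,\zeta^\sigma,\zeta^{\sigma^{-1}}$.

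\emph{Almost simple groups.} Now $H$ normalizes an absolutely irreducible quasisimple group $E$ whose representation is realized over no proper subfield, and $|H|\ge q^{n-O(1)}$. We shall find a nonempty $H$-invariant set $S$ of points such that $Y=\wt S$ satisfies
\begin{equation}\label{EqEnergy}
|Y|\le q^{o(n)},\qquad\mathcal E:=|\{(y_i)\in Y^4:y_1+y_2=y_3+y_4\}|\le q^{O(1)}|Y|^2.
\end{equation}
This suffices. By~\eqref{EqTwo}, the function $\wh S$ on $\wt X$ has mean of modulus at most $2q^{1-m}|Y|$ and second moment at least $|Y|-2q^{1-m}|Y|^2$. So its variance is at least $|Y|/2$. Its fourth moment is at most $|V|\mathcal E/|\wt X|\le2q\mathcal E$, so its generic value $c$ has $c^4\le4q\mathcal E$. By Cauchy--Schwarz,
\[
|Y|^2/4\le\big(\E(\wh S-c)^2\big)^2\le\delta(H,X)\,\E(\wh S-c)^4\le48q\mathcal E\,\delta(H,X),
\]
and again $\delta(H,X)\ge q^{-O(1)}$.

Since $n$ is large, the degree bounds of~\cite{Jam} and~\cite[\S5.3]{KL} leave only alternating groups on deleted permutation modules and groups of Lie type in characteristic $p$. In the first case let $Y$ consist of the nonzero multiples of differences of two basis vectors. A relation $y_1+y_2=y_3+y_4$ involves at most four coordinates, which gives~\eqref{EqEnergy}.

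In the second case let $d$ be the least dimension of a nontrivial projective module in characteristic $p$. By~\cite[5.4.6--5.4.7]{KL}, there is an integer $s$ such that $E$ is defined over a field of order $q^{O(s)}$ and $n\ge d^s$. The bound on $|H|$ gives $n=O(sd^2)$. So $s\le2$, and $E$ is classical with natural module $W$ of large dimension $d$. By Steinberg's theorem and~\cite[Theorem~5.1]{Lub}, after extending scalars $V$ is the highest composition factor of $W_1\otimes W_2$ or of $\Lambda^2W_1$, where the $W_i$ are twists of $W$ or $W^*$. It is the submodule generated by a highest weight vector, modulo at most a $1$-space spanned by a tensor of rank $d$. Relations between boundedly many tensors of bounded rank may thus be read in the tensor product.

Let $Y$ be the set of nonzero vectors fixed by some Sylow $p$-subgroup of $E$. Its members are tensors of rank $r$, where $r=1$ or $2$ in the two cases. Up to scalars they correspond to the points or point-hyperplane flags of $W$ if $r=1$, and to the lines of $W$ if $r=2$. (Points and lines are totally singular if $W$ has a form.) Thus $|Y|$ is $|W|q^{O(1)}$ for points and $|W|^2q^{O(1)}$ otherwise.

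A sum $y_1+y_2$ of rank $2r$ has at most $q^{O(1)}$ representations, because its row and column spaces contain those of both summands. If the sum has smaller rank, then $y_1$ and $y_2$ correspond to equal points, to flags with a common member, or to intersecting lines. So each $y_1$ has at most $q^{O(1)}|Y|^{1/2}$ such partners, and each nonzero sum of this kind has at most $q^{O(1)}|Y|^{1/2}$ representations. Zero has $|Y|$ representations. This proves~\eqref{EqEnergy}.
\end{proof}

\section{Proof of Theorems~\ref{ThmA} and~\ref{ThmB}}

The densities in (b) and (c) were found in Section~\ref{SecFam}, which proves the ``if'' part of Theorem~\ref{ThmA}. Put $\delta=1-|HK|/|G|$. If $\delta\le\eps$, one subgroup fixes a singular point and the other stabilizes a generator, then (c) holds by Lemma~\ref{LemPar}. Also, Theorem~\ref{ThmB} for $m\le C-1$ follows from Theorem~\ref{ThmA}. So we must prove (a) or (b) under either of the following hypotheses, where $C$ is a sufficiently large integer.
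\begin{enumerate}[(I)]
\item $\delta\le\eps$, and it is not the case that one of $H,K$ fixes a singular point while the other stabilizes a generator.
\item $m\ge C$ and $\delta<q^{-j-C}$.
\end{enumerate}

\begin{lemma}\label{LemRed}
After interchanging $H$ and $K$ if necessary, one of the following holds.
\begin{enumerate}[{\rm(i)}]
\item $m$ is even, $q\in\{2,4\}$, $H$ stabilizes an orthogonal structure over $\F_{q^2}$, and $K$ stabilizes a nonsingular point or an elliptic line.
\item $m$ is odd and $H$ stabilizes a unitary structure.
\item $(m,q)=(5,2)$, and either $H\le\Sy_{12}$, or $H^{(\infty)}=\M_{12}$ and $K$ stabilizes a standard subspace of dimension at most $3$.
\end{enumerate}
Moreover, $H$ is transitive on $X(U)$ for every point or nondegenerate line $U$ stabilized by $K$.
\end{lemma}

\begin{proof}
Assume (I). By Lemmas~\ref{LemTrans} and~\ref{LemGen}, neither group stabilizes a generator. If $K$ stabilizes a standard $U$ of dimension at most $m-2$, then $H$ is transitive on $X(U)$ by Lemmas~\ref{LemPoint} and~\ref{LemSub}. The same holds with $H$ and $K$ interchanged. Now apply Lemma~\ref{LemLarge}(a) to the larger of the two groups, and then Lemma~\ref{LemTrans}.

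Assume (II). If both groups are irreducible, then Lemma~\ref{LemLarge}(a) gives (ii). Otherwise let $U$ be a nonzero subspace of least dimension $k$ stabilized by one of them, say $K$.

Suppose that $H$ stabilizes a nonzero totally singular subspace $T$, of dimension $i$. Then $k\le i\le j$. If $i>k$, consider the members of $U^G$ that share a point of $X(U)$ with $T^\perp$. By Lemma~\ref{LemPar} they have density between $q^{-i-2}$ and $\frac32[k]q^{-i}\le\frac34$, contradicting (II). If $i=k$, then $k<k_0$ by Lemma~\ref{LemBig}. So $\delta(H,X(U))\le\delta$ by Lemma~\ref{LemSub} (trivially if $k=1$), and this contradicts Lemma~\ref{LemPar}.

Thus $H$ stabilizes no such $T$. By the minimality of $k$, Lemma~\ref{LemBig} gives $k<k_0$. Then $H$ is transitive on $X(U)$ by Lemmas~\ref{LemSub} and~\ref{LemRobust}, and Lemma~\ref{LemTrans} gives (i) or (ii). In all cases $H$ is irreducible, so the last assertion also follows from Lemmas~\ref{LemSub} and~\ref{LemRobust}.
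\end{proof}

\begin{lemma}
In case {\rm(i)} of Lemma~$\ref{LemRed}$ we have $G=HK$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemO}, $K$ fixes a nonsingular point $x$, and $G=HG_x$ by Lemma~\ref{LemRed}. Each orthogonal structure over $\F_{q^2}$ determines the point $\F_{q^2}x/x$ of $W_x$. So $K$ has an orbit of density at least $1-\delta$ on the points of $W_x$, and $|K|\ge(1-\delta)\iota'$. In particular $K$ preserves no quadratic form on $W_x$, since the singular points would have density between $1/5$ and $3/5$.

Suppose that $K$ is reducible on $W_x$, and let $T$ be an invariant subspace of least positive dimension. The points of $T^\perp$ have density between $1/(q^{m-1}+1)$ and $1/2$, contrary to (I). Under (II), $T$ lifts to a standard subspace of $V$ of dimension at most $m$, so $\dim T<k_0$ by Lemma~\ref{LemBig}. The density is then at least $q^{-k_0}$, which is again a contradiction.

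Now Lemma~\ref{LemLarge}(c) applies. If $K\ge\Omega_{2m-1}(q)$, then $|G_x:K|\le4$, and $\delta=0$ by Lemma~\ref{LemBasic}(c). Otherwise $G=\Or_8^-(2)$ and $|K|=\iota'$. Then $|HK|$ divides $|G|$, and again $\delta=0$.
\end{proof}

This completes the proof of both theorems for even $m$.

\begin{lemma}\label{LemOdd}
In case {\rm(ii)} of Lemma~$\ref{LemRed}$, part {\rm(a)} or {\rm(b)} of Theorem~$\ref{ThmA}$ holds.
\end{lemma}

\begin{proof}
We have $\delta(K,\mathcal J)\le\delta$, so $|K|\ge(1-\delta)\iota$. If $(m,q)=(5,2)$, then $K\nleqslant\Sy_{12}$ by Lemma~\ref{LemSpor} applied to $\GaU_5(2)$. Also $K\nleqslant\Or_2^-(2)\wr\Sy_5$, because $933120$ has no divisor between $\frac{32}{33}\iota$ and $\iota=609280$. Hence $K$ is reducible by Lemmas~\ref{LemLarge}(b)(i) and~\ref{LemU2}.

By Lemmas~\ref{LemU1} and~\ref{LemU2}, together with Lemma~\ref{LemBig} under (II), we have:
\begin{quote}
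$(*)$ Every standard $K$-invariant subspace of dimension at most $m$ is a point, a hyperbolic line with $q\in\{2,4\}$, or an elliptic line with $q=2$.
\end{quote}
We shall twice use the following observation. Let $K$ act on a space $V'$ of minus type and dimension $2m-2$, stabilizing no totally singular subspace of dimension at least $2$. Suppose that it has an orbit of density at least $1-\delta$ on the singular points or on the hyperbolic lines. Then it is transitive on singular points, by Lemma~\ref{LemSub} and Lemma~\ref{LemPoint} or~\ref{LemRobust}. As $m-1$ is even, Lemma~\ref{LemTrans} shows that the induced group contains $\POm(V')$.

\emph{Case 1: $K$ stabilizes a hyperbolic line $U$.} Then $q\in\{2,4\}$. If $q=2$, then $K$ fixes the nonsingular point of $U$. So $H^{(\infty)}=\SU_m(q)$ for both values of $q$, by Lemmas~\ref{LemRed} and~\ref{LemTrans}. Each $J\in\mathcal J$ determines the hyperbolic line $\F_{q^2}U\cap U^\perp$, so the observation gives $K\ge\Omega(U^\perp)$. Since $\SU_m(q)$ has $q$ orbits of equal size on hyperbolic pairs, every $(H,K)$-double coset has density at least $1/(q|G:L|)\ge1/16$. Hence $\delta=0$.

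\emph{Case 2: $K$ fixes a singular point $x$.} Each $J$ determines the singular point $\F_{q^2}x/x$ of $V'=x^\perp/x$. By the observation, $K^{(\infty)}$ supplements the unipotent radical $R$ in $R{:}\Omega(V')$. Here $R$ is the natural module for $\Omega(V')$. It is irreducible, and $H^1(\Omega(V'),R)=0$ because $\dim V'\ge8$~\cite{JP,MS}. If $K^{(\infty)}\cap R=1$, then the fixed space of $K^{(\infty)}$ is therefore a hyperbolic line, and Case~1 applies. Otherwise $K^{(\infty)}=R{:}\Omega(V')$. Then $H^{(\infty)}K^{(\infty)}=L$ by Lemmas~\ref{LemRed} and~\ref{LemTrans}, and $G=HK$ by Lemma~\ref{LemBasic}(d).

From now on assume that neither case applies.

\emph{Case 3: $K$ stabilizes an elliptic line $U$.} Then $q=2$, $H^{(\infty)}=\SU_m(2)$, and $K$ is irreducible on $U^\perp$ by $(*)$. We claim that $K\ge\Omega(U^\perp)$. For $m\ge7$ this is Lemma~\ref{LemLarge}(b)(iii).

Let $m=5$. By Lemma~\ref{LemExc}, each generic $J$ determines a totally singular line of $U^\perp$. So $K$ has an orbit of length at least $1528$ on the $1575$ such lines. This length divides $|\Or_8^+(2)|=2^{13}\cdot3^5\cdot5^2\cdot7$, so it is $1536$ or $1575$.

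Suppose that it is $1536$. The other $39$ lines cover a proper invariant subset $S$ of the $135$ singular points. As $7\cdot39<1575$, some totally singular $3$-space has all seven of its lines generic. These lines meet $S$ in equally many points, and that number must be $0$ or $3$. So every totally singular line lies in $S$ or misses it, contrary to the connectedness of the polar space.

Thus the length is $1575$. No proper subgroup of $\Omega_8^+(2)$ has order divisible by $1575$~\cite[Chapter~8]{BHR}, so the claim follows. As $\delta<1/4$, Lemma~\ref{LemExc} now gives (b).

\emph{Case 4: none of the above.} By $(*)$, $K$ fixes a nonsingular point $x$, is irreducible on $W_x$, and for even $q$ preserves no quadratic form on $W_x$. Lemmas~\ref{LemLarge}(b)(ii) and~\ref{LemU2} give $K\ge\Omega_{2m-1}(q)$. Also $H^{(\infty)}=\SU_m(q)$, which is transitive on the vectors of each nonzero norm. So $G=HK$ by Lemma~\ref{LemBasic}(d).
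\end{proof}

\begin{lemma}
In case {\rm(iii)} of Lemma~$\ref{LemRed}$ we have $G=HK$.
\end{lemma}

\begin{proof}
Here (I) holds and $\delta\le1/33$. By Lemma~\ref{LemTrans}, $H$ is intransitive on nonsingular points. So $K$ stabilizes no nonsingular point and no elliptic line, and hence no nonsingular subspace of dimension $1$, $2$ or $3$. Recall that $K$ stabilizes no generator.

If $H\le\Sy_{12}$, then $K$ fixes a singular point by Lemma~\ref{LemSpor}. If $H^{(\infty)}=\M_{12}$, then $|H|$ divides $190080$. This has no divisor between $32N/33$ and $N$ for $N=19635$ or $75735$, the numbers of totally singular $2$-spaces and $3$-spaces. So in both cases $K$ fixes a singular point $x$, and $G=HG_x$.

By Lemma~\ref{LemBasic}(c), the images of $H_x$ and $K$ have a product of density at least $32/33$ in the group induced by $G_x$ on $x^\perp/x$. Suppose that the image of $K$ does not contain $\Omega_8^-(2)$. Then Theorem~\ref{ThmA} for $m=4$ makes this product a factorization. But $|H_x|$ divides $|\Sy_4\times\Sy_8|$, which is prime to $17$ and smaller than $|\Sp_6(2)|$. This contradicts Table~\ref{Tab}.

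Hence $K$ induces at least $\Omega_8^-(2)$. Since it stabilizes no hyperbolic line, the argument in Case~2 of Lemma~\ref{LemOdd} gives $G=HK$.
\end{proof}

This completes the proof of Theorems~\ref{ThmA} and~\ref{ThmB}.

\end{document}
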